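\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\L{\operatorname{L}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\E{\operatorname{\mathbb E{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\RS{\mathrm{RS}}
\newcommand\hF{\widehat F}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\newcommand\io{\text{\rm\ i.o.}}

\title[The Trailing Point via Two Grids]
{A Short Proof of the Localization of the Trailing Point of the Pareto Record Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multivariate records, Pareto records, frontier, current records, orthants, boundary-crossing probabilities}
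\subjclass[2020]{Primary: 60D05; Secondary: 60F15, 60G70}

\begin{document}

\begin{abstract}
Let $F_n^-$ be the smallest coordinate-sum on the Pareto record frontier of $n$ independent observations in dimension $d \geq 2$ with independent Exponential$(1)$ coordinates. Fill, Naiman, and Sun proved that
\[
F_n^- = \ln n - \ln\ln\ln n - \ln(d-1) + O_p\!\left(\frac{\ln\ln\ln n}{\ln\ln n}\right),
\]
together with almost sure bounds, by counting generators and estimating the variance of a count of records. We give a short proof that does neither. It uses a union bound over a fine grid and the occupancy of disjoint cubes placed on a coarse grid. The proof also improves the almost sure bounds: for every $d \geq 2$, the sequence $F_n^- - (\ln n - \ln\ln\ln n)$ almost surely has $\limsup$ equal to $-\ln(d-1)$ and $\liminf$ at least $-\ln d$. A separate one-page argument gives their companion theorem on the smallest coordinate-sum of a current record.
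\end{abstract}

\maketitle

\section{Introduction, background, and main results}\label{S:intro}

{\bf Notation:} We write $\L$ for the natural logarithm and $\L_k$ for its $k$th iterate. For $x, y \in \mathbb R^d$, put $x_+ := x_1 + \dots + x_d$. The relations $x \prec y$ and $x \leq y$ mean, respectively, that $x_j < y_j$ for all~$j$ and that $x_j \leq y_j$ for all~$j$. The dimension $d \geq 2$ is fixed.

Let $X^{(1)}, X^{(2)}, \dots$ be independent random vectors in $\mathbb R^d$, each with independent Exponential$(1)$ coordinates, and let $\mu$ be their common law. Bai et al.~\cite{BDHT} observed that nearly all maxima of the first~$n$ observations lie in a thin strip around the hyperplane $x_+ = \L n$. Fill and Naiman~\cite{FN} went on to study the two extreme coordinate-sums on the record frontier, and Fill, Naiman, and Sun~\cite{FNS} located the smaller one to within $o(1)$ in probability. Our purpose is to give a short and self-contained proof of the main results of~\cite{FNS}.

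\subsection{Pareto records and vacant orthants}\label{S:records}

Call a set \emph{vacant} at time~$n$ if it contains none of $X^{(1)}, \dots, X^{(n)}$, and \emph{occupied} otherwise. The open orthant $O_x := \{y : y \succ x\}$ with vertex $x \geq 0$ has mass
\[
\mu(O_x) = e^{-x_+}.
\]
In this language the definitions of \cite{FN, FNS} read as follows.

\begin{definition}
(a)~The \emph{record-setting region} at time $n \geq 1$ is the closed set
\[
\RS_n := \{x \geq 0 : O_x \text{ is vacant at time } n\}.
\]
Its boundary relative to $[0,\infty)^d$ is the \emph{frontier} $F_n$. We set
\[
F_n^- := \min\{x_+ : x \in F_n\};
\]
the minimizer is the \emph{trailing point}.

(b)~An observation $X^{(i)}$ with $i \leq n$ is a \emph{current record} at time~$n$ if it lies in $\RS_n$. We write $\hF_n^-$ for the smallest coordinate-sum of a current record at time~$n$.
\end{definition}

The following observation, found in~\cite{FN}, is all that we need to know about the frontier.

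\begin{lemma}[\underline{characterization of $F_n^-$}]\label{L:char}
Almost surely, $F_n^- = \min\{x_+ : x \in \RS_n\}$ for all $n \geq 1$. Consequently $F_n^-$ is nondecreasing in~$n$, and $F_n^- \leq \hF_n^-$.
\end{lemma}

\begin{proof}
Let $x$ minimize $x_+$ over $\RS_n$. Since $X^{(1)} \succ 0$, we have $x \neq 0$, so $tx \notin \RS_n$ for $0 \leq t < 1$. Hence $x \in F_n$, and the formula follows from $F_n \subseteq \RS_n$. The consequences hold because $\RS_n$ decreases with~$n$ and contains the current records.
\end{proof}

\subsection{Earlier work; the two main theorems}\label{S:main}

We first recall the results to be reproved. Statement numbers in~\cite{FNS} refer to the arXiv version of February 2024.

\begin{theorem}[\cite{FNS}, Theorems 1.8 and 1.11]\label{T:old}
We have
\[
F_n^- = \L n - \L_3 n - \L(d-1) + O_p(\L_3 n / \L_2 n),
\]
and the same holds for $\hF_n^-$ with remainder $O_p(1/\L_2 n)$. Moreover, for $Y = F^-$ and for $Y = \hF^-$, and for every $c > 0$,
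\begin{align*}
\P(Y_n \geq \L n - \L_3 n - \L(d-2) + \L 2 + c \io) &= 0 \quad \text{if $d \geq 3$}, \\
\P(Y_n \leq \L n - \L_3 n - \L d - \L 2 - c \io) &= 0.
\end{align*}
\end{theorem}

In~\cite{FNS}, the lower bounds on $F_n^-$ come from characterizing and counting the \emph{generators}, that is, the minimal points of $\RS_n$. The upper bounds come from the variance of the number of current records below a hyperplane, which is estimated in two appendices. Fill~\cite{F} has since obtained a Gumbel limit law for $\hF_n^-$, with a rate, by combining estimates from~\cite{FNS} with the Chen--Stein method.

Our two theorems together contain Theorem~\ref{T:old}. The proof of the first involves no generators, no variance, and no integrals.

\begin{theorem}\label{T:main}
For every $d \geq 2$, the process $F^-$ behaves as follows.
\smallskip

{\rm (a)~\underline{Typical behavior of $F^-$}:}
\[
F_n^- = \L n - \L_3 n - \L(d-1) + O_p\!\left(\frac{\L_3 n}{\L_2 n}\right).
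\]

{\rm (b)~\underline{Top outer boundaries for $F^-$}:} For every $c > 0$,
\[
\P(F_n^- \geq \L n - \L_3 n - \L(d-1) + c \io) = 0.
\]

{\rm (c)~\underline{Bottom outer boundaries for $F^-$}:} For every $c > 0$,
\[
\P(F_n^- \leq \L n - \L_3 n - \L d - c \io) = 0.
\]
\end{theorem}

Part~(b) includes the case $d = 2$, which was left open in \cite[Remark~1.10]{FNS}. Its constant is best possible, since the convergence in probability in part~(a) holds almost surely along a subsequence. Thus we have the following.

\begin{corollary}
For every $d \geq 2$, almost surely,
\[
\limsup_{n \to \infty}\, [F_n^- - (\L n - \L_3 n)] = -\L(d-1).
\]
\end{corollary}

The second theorem treats current records.

\begin{theorem}\label{T:hat}
For every $d \geq 2$, the process $\hF^-$ behaves as follows.
\smallskip

{\rm (a)~\underline{Typical behavior of $\hF^-$}:}
\[
\hF_n^- = \L n - \L_3 n - \L(d-1) + O_p\!\left(\frac{1}{\L_2 n}\right).
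\]

{\rm (b)~\underline{Top outer boundaries for $\hF^-$}:} If $d \geq 3$, then for every $c > 0$,
\[
\P(\hF_n^- \geq \L n - \L_3 n - \L(d-2) + c \io) = 0.
\]

{\rm (c)~\underline{Bottom outer boundaries for $\hF^-$}:} For every $c > 0$,
\[
\P(\hF_n^- \leq \L n - \L_3 n - \L d - c \io) = 0.
\]
\end{theorem}

\begin{remark}\label{R:monotone}
The proof of \cite[Theorem~1.11(b)]{FNS} takes $\hF^-$ to be nondecreasing, which it need not be. If $X^{(1)}$ is near $(3, \dots, 3)$ and $X^{(2)}$ is near $(4, 1, \dots, 1)$, then $\hF_2^- < \hF_1^-$. We therefore bound $\hF^-$ over a whole interval of times at once (Proposition~\ref{P:hatupper}). The result of~\cite{FNS} for $F^-$ is not affected, because their argument applies directly to that process.
\end{remark}

\begin{remark}\label{R:credit}
Several ingredients are borrowed. The rounding argument of Section~\ref{S:lower} is that of \cite[Lemma~3.1]{FN}, run here with a much finer mesh. Discarding distant observations so as to make dependence local is done in \cite{BDHT} and~\cite{F}. Comparison with grids and with disjoint cells is a familiar device for maximal spacings (on that subject see \cite{D, J}), and the Poissonization in Section~\ref{S:upper} is standard for occupancy problems \cite[Section~5.4]{MU}. The passage to almost sure statements along geometric subsequences, and the use of two moments for $\hF^-$, follow~\cite{FNS}. The simplification comes from the choice of the two grids and, for $\hF^-$, from a convexity bound that replaces the evaluation of the variance.
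\end{remark}

\subsection{Outline of paper}\label{S:outline}

We bound $F_n^-$ from below in Section~\ref{S:lower} and from above in Section~\ref{S:upper}, and we deduce Theorem~\ref{T:main} in Section~\ref{S:proof}. Sections \ref{S:hat}--\ref{S:proofhat} prove Theorem~\ref{T:hat} and are not needed for Theorem~\ref{T:main}.
\smallskip

{\bf More notation:} A boundary $b$ is always specified by a number $\beta \in [1, n]$ through
\begin{equation}\label{b}
b := \L n - \L \beta,
\end{equation}
so that an orthant with vertex on the hyperplane $x_+ = b$ has mass $\beta / n$. Such an orthant is vacant at time~$n$ with probability about $e^{-\beta}$. Up to powers of $\L_2 n$, each of our two grids has $(\L n)^{d-1}$ points, and this is why the threshold lies between the values
\begin{equation}\label{beta}
\beta_n^{\pm} := (d-1) \L_2 n \pm (d+1) \L_3 n.
\end{equation}

\section{Stochastic lower bound on $F_n^-$ via a fine grid}\label{S:lower}

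Here we reduce the search for a vacant orthant to finitely many candidates. Moving a vertex by $O(1/\beta)$ changes the expected number of observations in its orthant by only $O(1)$, so a grid of mesh $1/\beta$ suffices.

\begin{proposition}[\underline{Stochastic lower bound on $F_n^-$}]\label{P:lower}
For $1 \leq \beta \leq n$ and $b$ as in~\eqref{b},
\[
\P(F_n^- \leq b) \leq e^{d-1} (1 + \beta \L n)^{d-1} e^{-\beta}.
\]
\end{proposition}

\begin{proof}
Suppose that $x \geq 0$, that $x_+ \leq b$, and that $O_x$ is vacant at time~$n$. Put $y_j := (\lfloor \beta x_j \rfloor + 1)/\beta$ for $j < d$, and choose $y_d$ so that $y_+ = b + (d-1)/\beta$. Since $x_j < y_j \leq x_j + 1/\beta$ for $j < d$, we have $y_d \geq x_d$. Thus $y \geq x$, and $O_y$ is vacant too.

The point~$y$ belongs to a deterministic set of at most $(1 + \beta b)^{d-1}$ points. For each of them, the probability that $O_y$ is vacant is
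\[
(1 - e^{-y_+})^n \leq \exp\bigl(-\beta e^{-(d-1)/\beta}\bigr) \leq e^{d-1-\beta},
\]
where the last step uses $e^{-t} \geq 1 - t$. A union bound and $b \leq \L n$ finish the proof.
\end{proof}

\section{Stochastic upper bound on $F_n^-$ via a coarse grid}\label{S:upper}

Next we find a vacant orthant. Any two orthants intersect, but each has almost all of its mass in a cube of side $O(\L_2 n)$ at its vertex. On a grid of that mesh the cubes are disjoint, and we are left with an occupancy problem.

\begin{proposition}[\underline{Stochastic upper bound on $F_n^-$}]\label{P:upper}
For $\beta = \beta_n^-$ and $b$ as in~\eqref{b}, as $n \to \infty$ we have
\[
\P(F_n^- > b) = O((\L n)^{-2}).
\]
\end{proposition}

\begin{proof}
Let $n$ be large, and put $s := (d+2) \L_2 n$ and $k := \lfloor b / ((d-1)s) \rfloor$. Consider the points~$x$ with
\[
x_1, \dots, x_{d-1} \in \{0, s, \dots, (k-1)s\} \quad \text{and} \quad x_+ = b.
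\]
They all satisfy $x \geq 0$, and their number is
\[
m := k^{d-1} = \Theta\bigl((\L n / \L_2 n)^{d-1}\bigr).
\]
Any two of them differ by at least~$s$ in some coordinate, so the cubes $Q_x := x + (0, s]^d \subseteq O_x$ are pairwise disjoint. If $F_n^- > b$, then all $m$ orthants $O_x$ are occupied at time~$n$. Hence either some $O_x \setminus Q_x$ is occupied or every $Q_x$ is.

A point $y \in O_x \setminus Q_x$ has $y_j > x_j + s$ for some~$j$, so $\mu(O_x \setminus Q_x) \leq d e^{-b-s}$. The first alternative therefore has probability at most
\[
n m d e^{-b-s} = d m \beta (\L n)^{-(d+2)} = O((\L n)^{-2}).
\]

For the second, let $A(r)$ be the event that all $m$ cubes are occupied at time~$r$; it increases with~$r$. Let $N$ be Poisson with mean~$n$ and independent of the observations. At time~$N$, the numbers of observations in the cubes are independent Poisson variables with means at most~$\beta$. Thus
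\[
\P(A(n))\, \P(N \geq n) \leq \P(A(N)) \leq (1 - e^{-\beta})^m \leq \exp(-m e^{-\beta}).
\]
By the central limit theorem, $\P(N \geq n) \to 1/2$. By~\eqref{beta} we have $m e^{-\beta} = \Theta((\L_2 n)^2)$, which eventually exceeds $2 \L_2 n$. So $\P(A(n)) = O((\L n)^{-2})$ as well.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Write $\ell_n := \L n - \L_3 n$, an ultimately increasing sequence. For the almost sure assertions, given $c > 0$, let $\eps := \min\{c/3, 1/2\}$ and $n_j := \lceil e^{\eps j} \rceil$. Then
\begin{equation}\label{blocks}
\ell_{n_{j+1}} - \ell_{n_j} \to \eps \qquad \text{and} \qquad \sum_{j \geq 1} (\L n_j)^{-p} < \infty \text{ for every } p > 1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a)~For $\beta = \beta_n^+$, the bound in Proposition~\ref{P:lower} is $O((\L_2 n)^{-2})$. Together with Proposition~\ref{P:upper}, this shows that
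\[
\P(\L n - \L \beta_n^+ < F_n^- \leq \L n - \L \beta_n^-) \to 1.
\]
It remains to note that
\begin{equation}\label{expand}
\L n - \L \beta_n^{\pm} = \ell_n - \L(d-1) + O(\L_3 n / \L_2 n).
\end{equation}

(b)~Apply Proposition~\ref{P:upper} at the times $n_j$ and use the first Borel--Cantelli lemma. By Lemma~\ref{L:char} and \eqref{blocks}--\eqref{expand}, almost surely, for all large~$j$ and all $n \in [n_j, n_{j+1}]$,
\[
F_n^- \leq F_{n_{j+1}}^- \leq \ell_{n_{j+1}} - \L(d-1) + \eps < \ell_n - \L(d-1) + c.
\]

(c)~For $\beta = d e^{\eps} \L_2 n$, the bound in Proposition~\ref{P:lower} is
\[
O\bigl((\L_2 n)^{d-1} (\L n)^{-1 - d(e^{\eps} - 1)}\bigr),
\]
which is summable along $(n_j)$. So almost surely, for all large~$j$ and all $n \in [n_j, n_{j+1}]$,
\[
F_n^- \geq F_{n_j}^- > \ell_{n_j} - \L d - \eps > \ell_n - \L d - c. \qedhere
\]
\end{proof}

\section{Stochastic bounds on $\hF_n^-$ via two moments}\label{S:hat}

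The smaller remainder in Theorem~\ref{T:hat}(a) calls for bounds that lose no power of $\L_2 n$. We get them by counting current records, as in~\cite{FNS}. Recall that $X^{(1)}_+$ has density $t^{d-1} e^{-t} / (d-1)!$ on $(0, \infty)$.

\begin{proposition}[\underline{Stochastic lower bound on $\hF_n^-$}]\label{P:hatlower}
For $1 \leq \beta \leq n$ and $b$ as in~\eqref{b},
\[
\P(\hF_n^- \leq b) \leq (\L n)^{d-1} e^{-\beta}.
\]
\end{proposition}

\begin{proof}
The expected number of current records with coordinate-sum at most~$b$ is
\[
\int_0^b \frac{t^{d-1}}{(d-1)!}\, n e^{-t} (1 - e^{-t})^{n-1} \dd t
\leq b^{d-1} (1 - e^{-b})^n \leq (\L n)^{d-1} e^{-\beta}. \qedhere
\]
\end{proof}

For the upper bound we count only the records in a thin slab. There the overlap of two orthants is controlled by the $\ell^1$-distance $\|x - y\|$ between their vertices.

\begin{proposition}[\underline{Stochastic upper bound on $\hF_n^-$}]\label{P:hatupper}
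There is a constant $C = C(d)$ such that, for all large~$n$ and all $1 \leq \beta \leq d \L_2 n$, with $b$ as in~\eqref{b},
\[
\P\Bigl(\max_{n/2 \leq r \leq n} \hF_r^- > b\Bigr) \leq C (\L n)^{-(d-1)} e^{\beta}.
\]
\end{proposition}

\begin{proof}
All estimates below are uniform in~$\beta$. For $x \geq 0$, let $u(x) := n e^{-x_+}$; this is both $n \mu(O_x)$ and the density of $n\mu$. Put
\[
S := \{x \geq 0 : \beta \leq u(x) \leq \beta + 1\}, \qquad h := \lceil n/2 \rceil.
\]
Let $Z$ count the $i \leq h$ such that $X^{(i)}$ lies in~$S$ and is a current record at time~$n$. Such an observation has coordinate-sum at most~$b$ and is a current record at every time $r \in [h, n]$. So it suffices to bound $\P(Z = 0)$.

Since $n\mu(S) = \int_{\beta}^{\beta+1} (\L n - \L v)^{d-1} \dd v / (d-1)!$, we have
\[
\lambda := h \int_S e^{-u(x)}\, \mu(\mathrm{d}x) = \Theta\bigl((\L n)^{d-1} e^{-\beta}\bigr).
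\]
Let $\delta := (\L_2 n)^2 / n$. For $0 \leq v \leq 2\beta + 2$, both $(1 - v/n)^{n-1}$ and $(1 - v/n)^{n-2}$ equal $(1 + O(\delta)) e^{-v}$. Hence $\E Z = (1 + O(\delta)) \lambda$. If two observations $x$ and $y$ are both counted by~$Z$, then the other $n - 2$ avoid $O_x \cup O_y$. Also $O_x \cap O_y = O_{x \vee y}$, where $\vee$ is the coordinatewise maximum. Therefore
\begin{equation}\label{second}
\E[Z(Z-1)] \leq (1 + O(\delta))\, h^2 \int_S \int_S e^{-u(x) - u(y) + u(x \vee y)}\, \mu(\mathrm{d}y)\, \mu(\mathrm{d}x).
\end{equation}

Now $(x \vee y)_+ = \frac12 (x_+ + y_+ + \|x - y\|)$, so $u(x \vee y) \leq (\beta + 1) e^{-\|x - y\|/2}$ for $x, y \in S$. By convexity, $e^{at} \leq 1 + t e^a$ for $0 \leq t \leq 1$. Taking $a = \beta + 1$ and $t = e^{-\|x - y\|/2}$, and using $u(y) \geq \beta$, we obtain
\begin{equation}\label{convex}
e^{-u(y) + u(x \vee y)} \leq e^{-u(y)} + e \cdot e^{-\|x - y\|/2}.
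\end{equation}
For fixed $y_1, \dots, y_{d-1}$, the integral of $u(y)$ over $\{y_d : y \in S\}$ is at most~$1$, because $\partial u / \partial y_d = -u$ and $u$ stays in an interval of length~$1$. Dropping the last coordinate from $\|x - y\|$ thus gives
\begin{equation}\label{slab}
n \int_S e^{-\|x - y\|/2}\, \mu(\mathrm{d}y) \leq \Bigl( \int_{\mathbb R} e^{-|t|/2} \dd t \Bigr)^{d-1} = 4^{d-1}.
\end{equation}

By \eqref{second}--\eqref{slab}, $\E[Z(Z-1)] \leq (1 + O(\delta)) (\lambda^2 + 4^{d-1} e \lambda)$. Since $\delta \lambda \to 0$, it follows that $\Var Z = O(\lambda + \delta \lambda^2) = O(\lambda)$. Chebyshev's inequality yields $\P(Z = 0) = O(1/\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{T:hat}}\label{S:proofhat}

We keep the notation $\ell_n$, $\eps$, and $n_j$ of Section~\ref{S:proof}.

\begin{proof}[Proof of Theorem~\ref{T:hat}]
(a)~Fix $a > 0$. Use Proposition~\ref{P:hatlower} with $\beta = (d-1) \L_2 n + a$ and Proposition~\ref{P:hatupper} with $\beta = (d-1) \L_2 n - a$. For all large~$n$ they give
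\[
\P\bigl(\bigl| n e^{-\hF_n^-} - (d-1) \L_2 n \bigr| > a\bigr) \leq (1 + C) e^{-a}.
\]
Thus $n e^{-\hF_n^-} = (d-1) \L_2 n + O_p(1)$, and the assertion follows on taking logarithms.

(b)~For $\beta = (d-2) e^{-\eps} \L_2 n$, the bound in Proposition~\ref{P:hatupper} is
\[
C (\L n)^{-1 - (d-2)(1 - e^{-\eps})},
\]
which is summable along $(n_j)$ because $d \geq 3$. Since $e^{\eps} < 2$, we have $n_j \geq n_{j+1}/2$ for large~$j$. By the first Borel--Cantelli lemma and~\eqref{blocks}, almost surely, for all large~$j$ and all $n \in [n_j, n_{j+1}]$,
\[
\hF_n^- \leq \ell_{n_{j+1}} - \L(d-2) + \eps < \ell_n - \L(d-2) + c.
\]

(c)~Combine Theorem~\ref{T:main}(c) with the inequality $F_n^- \leq \hF_n^-$ of Lemma~\ref{L:char}.
\end{proof}

\end{document}
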